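# The order of vanishing of a newform at every cusp of $X_0(N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brunault proved that the newform of an elliptic curve has a simple zero at every cusp of $X_0(N)$ if it is twist-minimal. Corbett and Saha computed, for any newform, the least order of vanishing among the cusps of a given denominator. They obtained the order at individual cusps under a rationality hypothesis. We remove that hypothesis for all newforms on $\Gamma_0(N)$ by determining the zero set of the local Whittaker newvector at every prime, including $2$. We classify the newforms with a simple zero at every cusp. We also show that every positive integer occurs as an order of vanishing, and that the orders are already unbounded over $\mathbf Q(\sqrt5)$.

## 1. Introduction

Let $f=\sum a_f(r)e^{2\pi irz}$ be a normalized newform of weight $k$ on $\Gamma_0(N)$, with local components $\pi_p$. Every cusp can be written $\mathfrak a=a/L$ with $L\mid N$ and $(a,N)=1$. The cusps of *denominator* $L$ correspond to the invertible classes $a$ modulo $(L,N/L)$, and have width $H=N/(N,L^2)$. Choose $g_{\mathfrak a}\in \mathrm{SL}_2(\mathbf Z)$ with first column $(a,L)$, and put
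$$f|_kg_{\mathfrak a}=\sum_{r\ge1}a_f(r;\mathfrak a)e^{2\pi irz/H},\qquad e_f(\mathfrak a)=\min\{r:a_f(r;\mathfrak a)\ne0\}.$$
If $f$ comes from an elliptic curve, then $e_f(\mathfrak a)$ is the ramification index of the modular parametrization at $\mathfrak a$.

### Previous results

Brunault [B] proved that $e_f(\mathfrak a)=1$ at all cusps if $f$ comes from an elliptic curve and has minimal level among its twists. He also found a twist-minimal form of weight 2 and level 625, with coefficients in $\mathbf Q(\sqrt5)$, for which this fails. Nelson, Pitale and Saha [NPS] computed the mean square of $a_f(r;\mathfrak a)$ over the cusps of a given denominator.

The strongest general result is that of Corbett and Saha [CS]. For any weight and character, they computed the *minimum* of $e_f(\mathfrak a)$ over the cusps of denominator $L$. It always divides 24. They showed that all these cusps attain the minimum if $\mathbf Q(f)\cap\mathbf Q(\zeta_{(L,N/L)})=\mathbf Q$, and left the problem for individual cusps open otherwise. They also report a result of Brunault and Nelson: if $N=p^4$, $p\ge5$, and $\pi_p$ is a principal series, then $e_f(a/p^2)>1$ for about half of the $a$.

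For odd $p$, Assing [A] evaluated Whittaker newvectors by stationary phase, in terms of $p$-adic Airy integrals, in order to bound their size. See also Fischer [F].

### New results

Call a prime $p$ **critical** for $L$ if $v_p(N)=2v_p(L)>0$. The first theorem replaces Brunault's by a necessary and sufficient condition, valid for any weight and coefficient field.

**Theorem 1.** *We have $e_f(\mathfrak a)=1$ at every cusp of denominator $L$ if and only if each critical prime $p$ satisfies one of the following:*

- *$v_p(N)=2$;*
- *$p=3$, $v_3(N)=4$, and $\pi_3$ is supercuspidal.*

*In particular, a twist-minimal newform on $\Gamma_0(N)$ has a simple zero at every cusp if and only if no prime power $p^{2m}\neq81$ with $m\ge2$ exactly divides $N$.*

The condition holds for twist-minimal forms of elliptic curves. Indeed, there $v_p(N)\le2$ for $p\geq5$, $v_3(N)\le5$, and $v_2(N)$ is odd or at most 2 by [AL, Theorem 4.4].

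The second theorem gives the order at every cusp. The local functions $W_p$ are defined in §2.

**Theorem 2.** *Write $r=r_cr'$, where $r_c$ is composed of critical primes and $r'$ is prime to them. For critical $p$ put $x_p(r)=rp^{v_p(L)}/(aHL)$. Then*
$$|a_f(r;\mathfrak a)|=(r_c/H)^{k/2}\,|a_f(r')|\prod_{p\ \mathrm{critical}}|W_p(x_p(r))|.$$
*Hence $e_f(\mathfrak a)$ is the least $r$ such that $a_f(r')\neq0$ and no $x_p(r)$ is a zero of $W_p$. These zeros are given in all cases by Theorems 4 and 5.*

The resulting behaviour is very different from that over $\mathbf Q$.

**Theorem 3.** *In* (a) *and* (b), *let $p$ be odd with $v_p(N)=2m\ge4$.*

(a) *Let $1=r_1<r_2<\cdots$ be the integers with $a_f(r)\ne0$. If $r_i<p/2$, then the proportion of cusps of denominator $p^m$ with $e_f(\mathfrak a)=r_i$ is $2^{-i}+O(ip^{-1/2})$. The implied constant is absolute.*

(b) *We have $\max_{\mathfrak a}e_f(\mathfrak a)\ge(\frac12-o(1))\log_2p$ as $p\to\infty$, uniformly in $f$.*

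(c) *Every positive integer equals $e_f(\mathfrak a)$ for some newform of weight 2 and some cusp.*

(d) *The orders $e_f(\mathfrak a)$ are unbounded among newforms of weight 2 with coefficients in $\mathbf Q(\sqrt5)$.*

We treat only the trivial character. The zero sets are given in closed form, except in one explicit range at $p=2$. There the criterion is the vanishing of an explicit sum of at most 256 terms, whatever the level.

The factorization into local Whittaker functions is taken from [CS], and the use of the local functional equation from [Sa]. The integral representation and the stationary phase method follow [A], and we do not claim the stationary phase expansion for odd $p$ as new. The local contribution here is the exact zero set, including the Airy range and $p=2$.

## 2. The local theorems

Fix $p$ and write $v=v_p$. Let $\psi(x)=e^{-2\pi i\{x\}_p}$ and $\psi_m(x)=\psi(x/p^m)$. Put
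$$\mathbf n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\quad \bar{\mathbf n}(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\quad \mathbf t(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\quad \mathbf w=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$

Let $\pi$ be an irreducible unitary generic representation of $\mathrm{GL}_2(\mathbf Q_p)$ with trivial central character and conductor exponent $c(\pi)=n$. We use the following standard facts [JL, Sch].

In the Kirillov model, $\mathbf n(b)\mathbf t(y)$ sends $\varphi(x)$ to $\psi(bx)\varphi(xy)$, and $\int\varphi\overline{\varphi'}\,d^\times x$ is an invariant inner product. The newvector $\varphi_0$, normalized by $\varphi_0(1)=1$, is fixed by $K_0(p^n)$. It is an eigenvector of $\alpha=\mathbf t(p^{-n})\mathbf w$ with eigenvalue $\pm1$. If $n\ge2$, then $\varphi_0=1_{\mathbf Z_p^\times}$ and $L(s,\pi)=1$.

Put $\varphi_c=\pi(\bar{\mathbf n}(c))\varphi_0$. When $n=2m>0$, define
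$$W=W_p=\varphi_{-p^m}.$$
This vector is fixed by $\mathbf n(\mathbf Z_p)$, so it is supported in $\mathbf Z_p$. In statements about $W(x)$ we take $x\in\mathbf Z_p\setminus\{0\}$ and write $j=v(x)$.

### Small conductors

Put $\tau(\mu)=\int_{\mathbf Z_p^\times}\mu(u)\psi_m(u)\,d^\times u$. For an irreducible generic $\pi'$ with trivial central character, define a set of integers by
$$J(\pi')=\begin{cases}\{-c(\pi')\}&c(\pi')\ge2,\\ \{t\ge-2\}&c(\pi')=1,\\ \{t\ge-2:\lambda_{t+2}\ne p\lambda_t\}&c(\pi')=0.\end{cases}$$
In the last case $L(s,\pi')=\sum_{t\ge0}\lambda_tp^{-ts}$ and $\lambda_{-1}=\lambda_{-2}=0$.

**Theorem 4.**

(a) *Let $p=2$ and $m\le3$. Then $W(x)\ne0$ if and only if $j-2m\in J(\mu\pi)$ for some character $\mu$ of conductor $2^m$ with $\mu(2)=1$. For $m=1$, take $\mu=1$ instead.*

(b) *Let $p$ be odd and $m=1$. If $j=0$, then $W(x)\ne0$. Suppose $j\ge1$. If $\pi=\chi\boxplus\chi^{-1}$ with $\chi^2$ ramified, then*
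$$W(x)=0\iff\chi(x)^2\tau(\chi)\tau(\chi^{-2})=-\tau(\chi^{-1})\tau(\chi^2).$$
*For all other $\pi$, we have $W(x)\ne0$ if and only if $j-2\in J(\mu\pi)$, where $\mu$ is the ramified quadratic character with $\mu(p)=1$.*

### Large conductors

The remaining cases are
$$p\text{ odd and }m\ge2,\qquad\text{or}\qquad p=2\text{ and }m\ge4.\tag{1}$$

Let $E$ be an étale quadratic $\mathbf Q_p$-algebra with quadratic character $\eta$, and let $\xi$ be a character of $E^\times$. We say that $\pi$ is *attached to* $(E,\xi)$ in either of two situations:

- $E$ is a field, and $\pi$ is supercuspidal with Langlands parameter $\operatorname{Ind}\xi$;
- $E=\mathbf Q_p^2$, $\xi(z_1,z_2)=\chi(z_1/z_2)$, and $\pi$ is the generic constituent of $\chi\boxplus\chi^{-1}$.

In both, $\xi|_{\mathbf Q_p^\times}=\eta$.

Under (1), Lemma 8 shows that $\pi$ is attached to a pair with $E$ split, unramified, or (for $p=2$) of discriminant exponent 2. Put $\mathfrak b=2p\mathcal O_E$ in the first two cases and $\mathfrak b=\mathfrak p_E^3$ in the third. The lemma also provides $\delta\in\mathcal O_E^\times$ of trace zero with
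$$\xi(z)=\psi_m(\operatorname{Tr}(\delta\log z))\qquad(z\in1+\mathfrak b).\tag{2}$$
Fix such data and put $D=\delta^2\in\mathbf Z_p^\times$. Thus $D$ is a square exactly when $\pi$ is a principal series.

Let $\varkappa(A)$ be the Weil index, characterized by the classical evaluation
$$\int_{p^i\mathbf Z_p}\psi(A\rho^2)\,d\rho=\varkappa(A)|2A|^{-1/2}\qquad\text{if }v(4A)+2i\le0.\tag{3}$$
It has modulus 1, depends only on $A$ modulo squares, and satisfies $\varkappa(-A)=\varkappa(A)^{-1}$. For odd $p$ and a unit $u$, we have $\varkappa(uA)=\left(\frac up\right)^{v(A)}\varkappa(A)$.

Finally, put
$$P(s)=1-Ds^2,\qquad S=\{s\in\mathbf Z_p:v(P(s))=j\},\qquad g(u)=\int_{\mathbf Z_p^\times}\eta(t)\psi_m(u(t-1)^2)\,dt.$$
Define $F(s)=0$ for $s\notin S$, and
$$F(s)=\xi(1+s\delta)^{-1}\,g(x/P(s))\,\psi_m(-x/P(s))\qquad(s\in S).$$

**Theorem 5.** *Assume* (1). *Then $W(x)=0$ unless $x\in2\mathbf Z_p$. For such $x$ put*
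$$\Delta=D+\frac{x^2}4,\qquad \nu=v(\Delta)\le\infty,\qquad M=\begin{cases}m&\nu=0,\\ m-\frac32\nu-2v(2)&\nu>0.\end{cases}$$
*Put $q=\lfloor(m+1)/3\rfloor$ and $\ell=\min(\lceil\nu/2\rceil,q)$. Let $M_p=2$ for odd $p$, and $M_2=6$.*

(a) *Suppose $M\ge M_p$. If $\Delta$ is not a square in $\mathbf Q_p$, then $W(x)=0$. If $\Delta=y^2$, then $W(x)=0$ if and only if*
$$\Theta(y):=\varepsilon\,\xi(2-2y/\delta)\,\psi_m(2y)=-1.$$
*Here*
$$\varepsilon=\frac{\varkappa(p^m(x/2-y))}{\varkappa(p^m(x/2+y))}\,\varkappa(2Dp^my)^2,$$
*which equals $\left(\frac Dp\right)^m\left(\frac{-1}p\right)^{\nu/2}$ for odd $p$. In the single case $p=M=3$, multiply $\varepsilon$ by $\psi(2Dy/3^{1+\nu/2})$.*

(b) *Suppose $p$ is odd and $M<2$.*

- *If $m=3q-1$, then $W(x)\ne0$.*
- *If $m=3q$ and $p\ge5$, then $W(x)\ne0$ if and only if $\nu\ge2q$.*
- *If $m=3q$ and $p=3$, then $W(x)\ne0$ if and only if $\Delta\equiv3^{2q-1}\pmod{3^{2q}}$.*
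- *If $m=3q+1$, then $W(x)=0$ if and only if $\nu>2q$ and $p\equiv2\pmod3$.*

(c) *Suppose $p=2$ and $M<6$. Then $W(x)=0$ if and only if $\sum_{s\in\Sigma}F(s)=0$. For $\nu=0$, $\Sigma$ is a set of representatives of $S$ modulo $2^{j+4}$, and has at most 32 elements. For $\nu>0$, $\Sigma=\{x/(2D)+2^\ell i:0\le i<256\}$.*

## 3. Non-critical primes and the product formula

Conjugation by $\mathbf t(u)$ gives
$$\varphi_{cu}(x)=\varphi_c(x/u)\qquad(u\in\mathbf Z_p^\times).\tag{4}$$
Since $\varphi_c$ depends only on $c$ modulo $p^n$, it is invariant under $1+p^i\mathbf Z_p$ whenever $i\ge\max(1,n-v(c))$. We also use the identity
$$\bar{\mathbf n}(-c)\mathbf n(b)\bar{\mathbf n}(c)=\mathbf n(b/d)\,\bar{\mathbf n}(-bc^2d)\operatorname{diag}(d^{-1},d),\qquad d=1-bc.\tag{5}$$

The next proof does not use the classification of representations, so it covers the non-dihedral representations at 2.

**Proposition 6.** *If $0\le v(c)\le n$ and $2v(c)\ne n$, then $|\varphi_c(x)|=|\varphi_0(p^{\max(0,n-2v(c))}x)|$ for all $x\in\mathbf Q_p^\times$.*

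*Proof.* Modulo the centre,
$$\bar{\mathbf n}(c)\alpha=\mathbf n(1/c)\,\mathbf t(p^n/c^2)\,\bar{\mathbf n}(-p^n/c).$$
Hence $|\varphi_c(x)|=|\varphi_{-p^n/c}(p^nx/c^2)|$, and we may assume $v(c)>n/2$. The case $v(c)=n$ is trivial. Otherwise $n\ge3$, and $n_0=n-v(c)$ satisfies $1\le n_0<v(c)$. By (5), $\varphi_c$ is fixed by $\mathbf n(\mathbf Z_p)$, so it is supported in $\mathbf Z_p$.

Let $v(b)=-i\ge-n_0$. Then $d=1-bc$ is a unit, and (5) gives
$$\int\psi(bx)|\varphi_c(x)|^2d^\times x=\langle\pi(\mathbf n(b))\varphi_c,\varphi_c\rangle=\int_{\mathbf Z_p^\times}\psi(bx/d)\varphi_{c'}(x)\,d^\times x,$$
where $c'=-bc^2d$ has valuation at least $n+1-i$. If $i\le1$, then $\varphi_{c'}=\varphi_0$. If $i\ge2$, then $\varphi_{c'}$ is invariant under $1+p^{i-1}\mathbf Z_p$, so the last integral is zero. In both cases it equals $\int_{\mathbf Z_p^\times}\psi(bx)\,d^\times x$.

By Fourier inversion, the measures $|\varphi_c|^2d^\times x$ and $1_{\mathbf Z_p^\times}d^\times x$ give the same mass to every class modulo $p^{n_0}$. So $\varphi_c$ vanishes on $p\mathbf Z_p$. It is constant on each invertible class, and therefore has modulus 1 there. ∎

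**Proof of the formula in Theorem 2.** Factorization of the global Whittaker function [CS, Propositions 3.2 and 3.3] gives
$$a_f(r;\mathfrak a)=(r/H)^{k/2}\prod_p\big(\pi_p(g_{\mathfrak a}^{-1})\varphi_{0,p}\big)(r/H),\qquad a_f(r)=r^{k/2}\prod_p\varphi_{0,p}(r).$$
For $p\nmid N$, the local factor in the first product is $\varphi_{0,p}(r)$. For $p\mid N$, write
$$g_{\mathfrak a}^{-1}=\mathbf n(*)\operatorname{diag}(a^{-1},a)\,\bar{\mathbf n}(-L/a).$$
The local factor then has modulus $|\varphi_{-L/a}(r/(Ha^2))|$. If $p$ is not critical, this is $|\varphi_{0,p}(r)|$ by Proposition 6, because $v(H)=\max(0,n-2v(L))$. If $p$ is critical, it is $|W_p(x_p(r))|$ by (4). ∎

From now on $n=2m>0$.

**Lemma 7.** *We have $W(-x)=\overline{W(x)}$. If $p=2$ and $m\ge2$, then $W$ vanishes on $\mathbf Z_2^\times$.*

*Proof.* Let $\mathcal W$ be the Whittaker function of $\varphi_0$. Since $\bar\pi\simeq\pi$, uniqueness of the newvector gives $\overline{\mathcal W(\mathbf t(-1)h)}=\mathcal W(h)$ for all $h$. This is the first claim.

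For the second, apply (5) with $b=1/2$ and $c=-2^m$. Then $d$ is a unit, and $\mathbf n(b/d)$ acts on $\varphi_0$ by $-1$. So does $\bar{\mathbf n}(-bc^2d)$, which is conjugate under $\alpha$ to $\mathbf n(d/2)$. Thus $\mathbf n(1/2)$ fixes $W$, that is, $\psi(x/2)W(x)=W(x)$. ∎

## 4. An integral formula, and small conductors

We have $\bar{\mathbf n}(-p^m)=\alpha^{-1}\mathbf n(p^{-m})\alpha$, and $\alpha^2$ is central. Hence
$$W(x)=\pm\big(\pi(\mathbf w)(\psi_m1_{\mathbf Z_p^\times})\big)(p^{-2m}x).$$
Put $X=p^{s-1/2}$. For every character $\mu$ with $\mu(p)=1$, the local functional equation [JL, Theorem 2.18] gives
$$\sum_jX^{j-2m}\int_{\mathbf Z_p^\times}W(p^ju)\mu(u)^{-1}d^\times u=\pm\,\tau(\mu)\,\gamma(s,\mu\pi,\psi).\tag{6}$$
The sign is independent of $\mu$.

Suppose $\pi$ is attached to $(E,\xi)$. Then $\gamma(s,\mu\pi,\psi)$ is a nonzero constant, independent of $\mu$ and $s$, times Tate's factor
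$$\gamma(s,\xi\cdot\mu\circ\mathrm{Nm},\psi\circ\operatorname{Tr})=\int_E\xi(z)^{-1}\mu(\mathrm{Nm}\,z)^{-1}|\mathrm{Nm}\,z|^{-s}\psi(\operatorname{Tr}z)\,dz;$$
see [JL, §§3–4]. The integral is taken as a sum over $\mathcal O_E^\times$-cosets, for $\operatorname{Re}s$ sufficiently negative. It follows that, for a constant $C\neq0$,
$$W(x)=C|x|^{-1/2}\int_{|\mathrm{Nm}\,z|=|x|}\xi(z)^{-1}\psi_m\!\left(\operatorname{Tr}z+\frac{\mathrm{Nm}\,z}x\right)dz.\tag{7}$$

To check this, insert the right side of (7) into the left side of (6). The integral over $u$ produces $\tau(\mu)\mu(\mathrm{Nm}\,z)^{-1}$, and the substitution $z\mapsto p^mz$ gives Tate's integral. For split $E$, (7) is again a sum over cosets. For each $j$ only finitely many cosets contribute, since only finitely many $\tau(\mu)$ are nonzero and the Gauss integrals vanish on distant cosets.

**Proof of Theorem 4.** We first check that $J(\pi')$ is the set of exponents occurring in the Laurent expansion of $\gamma(s,\pi',\psi)$ at $X=0$.

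If $c(\pi')\ge2$, the factor is $\pm X^{-c(\pi')}$. If $c(\pi')=1$, it is
$$\pm X^{-1}\frac{1-\beta/(pX)}{1-\beta X/p},\qquad\beta=\pm1,$$
and every exponent $t\ge-2$ occurs. If $c(\pi')=0$, it is $L(1-s,\pi')/L(s,\pi')$, in which $X^t$ has coefficient
$$p^{-t/2}\big(\lambda_t-\lambda_1\lambda_{t+1}/p+\lambda_{t+2}/p^2\big).$$
This is nonzero for $t=-2$. For $t\geq-1$, the Hecke relation turns it into $p^{-t/2}(1-1/p)(\lambda_t-\lambda_{t+2}/p)$.

(a) The listed $\mu$ are exactly those with $\tau(\mu)\ne0$, and they satisfy $\mu^2=1$. For $m\le2$ there is one such $\mu$, and (6) gives the claim. For $m=3$ there are two, one even and one odd. By Lemma 7, $W(x)=0$ implies $W(-x)=0$, which forces both Fourier coefficients on $2^j\mathbf Z_2^\times$ to vanish. Again (6) gives the claim.

(b) Here $\pi$ is attached to a tame $\xi$, with $E$ split or unramified. In the split case, a coset with $v(z_i)<0$ contributes zero to (7), as one sees by averaging $z_i$ over $z_i(1+p\mathbf Z_p)$. So on units $W$ is a nonzero constant times
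$$G(x)=\sum_{z\in(\mathcal O_E/p)^\times}\xi(z)^{-1}\psi_1(\operatorname{Tr}z+\mathrm{Nm}\,z/x).$$

As in [B], we use Galois conjugation. The values of $\xi$ in this sum are roots of unity of order prime to $p$, and $\xi$ is trivial on $\mathbf F_p^\times$. The automorphism that fixes these values and sends $\zeta_p$ to $\zeta_p^c$ therefore sends $G(x)$ to $G(cx)$. The sum $\sum_xG(x)$ is, up to sign, a Gauss sum or a product of two, so it is nonzero. Hence no $G(x)$ vanishes.

Let $j\ge1$ and $\pi=\chi\boxplus\chi^{-1}$ with $\chi^2$ ramified. Cosets with both $v(z_i)>0$ contribute zero, by the substitution $(z_1,z_2)\mapsto(tz_1,z_2/t)$ for units $t$. The two remaining cosets give a nonzero multiple of
$$\chi(x)\tau(\chi)\tau(\chi^{-2})+\chi(x)^{-1}\tau(\chi^{-1})\tau(\chi^2).$$

For any other $\pi$, consider the characters with $\tau\ne0$ other than the ramified quadratic one. The corresponding twists have conductor $p^2$ and trivial $L$-factors, so in (6) they contribute only to $j=0$. This gives the last claim. ∎

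## 5. Large conductors

Assume (1) throughout this section.

**Lemma 8.** *There are data $E,\xi,\delta$ as described in §2.*

*Proof.* A special representation with trivial central character has conductor exponent at most 2 for odd $p$, and at most 6 for $p=2$. Non-dihedral supercuspidals occur only for $p=2$. With trivial central character they have conductor exponent $3,4,6$ or $7$; see [CNS, §3] or [DPT]. So $\pi$ is a principal series or is dihedral.

If $E$ is split or unramified, then $\xi$ has conductor $p^m\mathcal O_E$. If $E$ is ramified, then $2m=c(\xi)+d$, where $d=c(\eta)$ is the discriminant exponent.

Suppose $d$ is odd. Then $c(\xi)=2i+1$ with $i\ge1$. Since $1+\mathfrak p_E^{2i}=(1+p^i\mathbf Z_p)(1+\mathfrak p_E^{2i+1})$, the character $\eta$ is nontrivial on $1+p^i\mathbf Z_p$. Thus $i<d$ and $2m\le3d-1$. By (1), this forces $p=2$, $d=3$ and $c(\xi)=5$.

In that case $E$ has a uniformizer whose square lies in $\mathbf Q_2$, and the fourth power of every unit lies in $1+\mathfrak p_E^5$. So $\xi^4=1$. The Galois conjugate of $\xi$ is $\xi^{-1}$, so $\operatorname{Ind}\xi$ has projective image $(\mathbf Z/2)^2$. It is therefore induced from each of three quadratic fields whose characters have product 1. One of these characters is trivial at $5$, and hence has conductor exponent at most 2. Replace $E$ by that field.

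Now $\log:1+\mathfrak b\to\mathfrak b$ is an isomorphism, and $\xi\circ\exp$ is trivial on $\mathfrak b\cap\mathbf Q_p=2p\mathbf Z_p$. Extend it to a character of $E/\mathbf Q_p$. This gives (2) with $\operatorname{Tr}\delta=0$. The conductor of $\xi$ is strictly contained in $\mathfrak b$ and equals the conductor of $\psi_m\circ\operatorname{Tr}$. Hence $\delta$ is a unit. ∎

We shall use the following observation. If $\sum a_i\sigma^i$ converges on $\mathbf Z_p$, then
$$|a_1|>1\ \text{ and }\ |a_1|>|a_i|\ \ (i\ge2)\quad\Longrightarrow\quad\int_{\mathbf Z_p}\psi\Big(\sum a_i\sigma^i\Big)d\sigma=0.\tag{8}$$
Indeed, $\sigma\mapsto a_1^{-1}\sum_{i\ge1}a_i\sigma^i$ is then an isometry of $\mathbf Z_p$.

**Lemma 9.** *Let $\Phi$ be a power series with $\Phi'=p^{-K}R$, where $R=\sum R_i\rho^i\in\mathbf Z_p[[\rho]]$.*

(i) *If $v(R_0)=e$ and $K\ge2e+2+v(2)$, then $\int_{2p^{e+1}\mathbf Z_p}\psi(\Phi)=0$.*

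(ii) *Suppose that $R_0=0$, $R_1$ is a unit, and $K\ge M_p$. Put $i_0=\lfloor(K-v(2))/2\rfloor$. Unless $p=K=3$,*
$$\int_{p^{i_0}\mathbf Z_p}\psi(\Phi)=p^{-K/2}\varkappa(\Phi''(0)/2)\,\psi(\Phi(0)).$$
*If $p=K=3$ and $R_2$ is a unit, the same holds with an extra factor $\psi(R_1/3)$.*

*Proof.* (i) Put $b=e+1+v(2)$ and $\rho=p^b\sigma$. The linear coefficient has valuation $-K+e+b<0$. For $i\geq2$, the coefficient of $\sigma^i$ has valuation at least $-K+ib-v(i)$, which is larger. Apply (8).

(ii) For $i\ge3$ we have $ii_0-v(i)\ge K$, except when $p=K=i=3$. Outside that case the terms of degree at least 3 are integral, and (3) applies. In the exceptional case put $\rho=3\sigma$. Modulo $\mathbf Z_3$, the phase $\Phi-\Phi(0)$ is $(R_1\sigma^2/2+R_2\sigma)/3$, because $\sigma^3\equiv\sigma\pmod 3$. Completing the square gives the factor $\psi(-R_2^2/(6R_1))=\psi(R_1/3)$. ∎

### Proof of Theorem 5

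By Lemma 7 we may assume $x\in2\mathbf Z_p$.

**Step 1: reduction to one variable.** In (7) put $z=t(1+s\delta)$, so that $dz$ is a constant times $|t|\,dt\,ds$. With $u=x/P(s)$, the integral over $t$ is
$$\xi(1+s\delta)^{-1}\psi_m(-u)\int_{|t|^2=|u|}\eta(t)\,\psi_m\big((t+u)^2/u\big)\,|t|\,dt.$$
If $|u|\ne1$ and the domain is nonempty, rescale $t$ to be a unit. The integrand becomes a multiple of $\eta(t)\psi_m(u_1(t-t_0)^2)$, with $|u_1|=1$ and $|t_0|\ne1$. The character $\eta$ is constant on each coset of $2p\mathbf Z_p$, and each coset contributes zero by (8) and (1).

If $|u|=1$, the substitution $t\mapsto-ut$ turns the last integral into $\eta(-u)g(u)$. As $P(s)$ is a norm, $\eta(-u)=\eta(-x)$. Therefore
$$W(x)=C'\,\eta(-x)|x|^{-1/2}\int_SF(s)\,ds,\qquad C'\ne0.\tag{9}$$

If $p$ is odd or $m\ge6$, only $t\in1+2p\mathbf Z_p$ contributes to $g(u)$. This follows from (8) for odd $p$, and from (3) with $i=1,2$ for $p=2$. In these cases $g(u)$ is thus a positive constant times $\varkappa(p^mu)$. In all cases $g(u)$ depends only on $u$ modulo $4p\mathbf Z_p$. For $p=2$ and $m=6$ it depends only on $u$ modulo 4.

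**Step 2: the phase.** Let $s\in S$ and $h\in p^{j+1}\mathbf Z_p$. Then
$$\frac{P(s+h)}{P(s)}\in1+2p^{-j}h\mathbf Z_p,\qquad \frac{h\delta}{1+s\delta}\in p(1-s\delta)\mathcal O_E\subset\mathfrak b.$$
For the last inclusion when $p=2$, note that $s$ is odd. So $1-s\delta$ lies in $\mathfrak p_E$ if $E$ is ramified, and in $2\mathcal O_E$ otherwise.

Call a disc $s+p^i\mathbf Z_p\subset S$ *admissible* if $i\ge j+1$ and $g(x/P)$ is constant on it. The second condition is automatic if $p$ is odd, or $i\ge j+2$, or $m=6$. On an admissible disc, (2) gives $F(s+h)=F(s)\psi(\Phi_s(h))$, where
$$\Phi_s(h)=-p^{-m}\left[\operatorname{Tr}\Big(\delta\log\Big(1+\frac{h\delta}{1+s\delta}\Big)\Big)+\frac x{P(s+h)}-\frac x{P(s)}\right].$$
Differentiating, we find $\Phi_s'(h)=\Omega(s+h)$, with
$$\Omega=\frac{2D}{p^m}\,\frac Q{P^2},\qquad Q(s)=-P(s)-xs,\qquad DQ(s)=(Ds-x/2)^2-\Delta.\tag{10}$$
The polynomial $Q$ has roots in $\mathbf Q_p$ exactly when $\Delta=y^2$ is a square. They are $s_\pm=(x/2\pm y)/D$. They are units, since they are integral with product $-1/D$. They lie in $S$, since $P(s_\pm)=-xs_\pm$.

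**Step 3: localization.** Suppose $M\ge M_p$. Let $T\subset S$ be a union of cosets of $2p^{\lambda+1}\mathbf Z_p$. Assume that for every $s\in T$,
$$p^\lambda\Omega(s+p^\lambda\rho)=p^{-M}R(\rho),\quad R\in\mathbf Z_p[[\rho]],\quad\text{and }R_1\text{ is a unit if }p\mid R_0.\tag{11}$$
If $p=M=3$, assume also that $R_2$ is a unit when $R_0=0$. Put $i_0=\lfloor(M-v(2))/2\rfloor$ and $e=v(R_0)$.

If $e<i_0$, then $v(\Omega)$ is constant on the disc $s+2p^{\lambda+e+1}\mathbf Z_p$. If $e\ge i_0$, then by Hensel's lemma the disc $s+p^{\lambda+i_0}\mathbf Z_p$ contains exactly one root of $Q$. These discs partition $T$. If they are admissible, Lemma 9(i) removes those of the first kind, and Lemma 9(ii) gives
$$\int_TF=p^{-\lambda-M/2}\sum_{s\in T,\ Q(s)=0}F(s)\,\varkappa(\Omega'(s)/2).\tag{12}$$
When $p=M=3$, each term carries its extra factor $\psi(R_1/3)$.

Suppose $\Delta=y^2$ and both roots lie in $T$. We have
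$$\frac x{P(s_\pm)}=\frac x2\mp y,\qquad \frac{\Omega'(s_\pm)}2=\frac{\pm2Dy}{p^mP(s_\pm)^2},\qquad(1+s_-\delta)(1-s_+\delta)=2-\frac{2y}\delta.$$
Since $\xi$ is trivial on norms, the ratio of the term at $s_+$ to the term at $s_-$ is $\Theta(y)$. For $p=M=3$ we use here that $R_1\equiv\pm Dy/3^{\nu/2}\pmod3$. Both terms are nonzero, so their sum vanishes exactly when $\Theta(y)=-1$.

**Step 4: the case $\nu=0$.** Here $j\ge2$ if $p=2$. Take $T=S$ and $\lambda=j-v(2)$, so that $2\lambda\ge j$. The polynomials
$$\tilde P(\rho)=p^{-j}P(s+p^\lambda\rho),\qquad\tilde Q(\rho)=p^{-j}Q(s+p^\lambda\rho)$$
are integral, and $\tilde P(0)$ is a unit. The series $R$ in (11) is a unit constant times $\tilde Q/\tilde P^2$. The linear coefficient of $\tilde Q$ is a unit times $Ds-x/2$, which by (10) is a unit when $p\mid Q(s)$. So (11) holds.

If $p=3$ and $\Delta$ is a square, then $j\ge1$, since otherwise $\Delta\equiv D+1\not\equiv1\pmod 3$. At a root of $Q$, the series $R$ is then congruent modulo 3 to $c_1\rho(1+c_2\rho)^{-2}$ with units $c_1,c_2$. So $R_2$ is a unit.

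If $p=2$, then $\tilde Q(0)$ is a sum of two units, so $e\ge1$. Hence all discs in Step 3 are admissible, and (12) proves (a) for $\nu=0$.

It remains to treat $p=2$ and $m\in\{4,5\}$. Then $\Phi_s(2^\lambda\rho)$ is integral for $\rho\in32\mathbf Z_2$, so $F$ is constant modulo $2^{j+4}$. The set $S$ is empty or consists of two classes modulo $2^j$. This proves (c) for $\nu=0$.

**Step 5: shrinking the domain when $\nu>0$.** Now $j=v(2)$. Put $s_0=x/(2D)$ and $\Delta'=\Delta/D^2$, so that $P(s_0)=2-\Delta/D$.

For odd $p$, we have $s_0+p\mathbf Z_p\subset S$. The other residue classes contribute zero by Lemma 9(i). For $p=2$ and $D\equiv1\pmod4$, the set $S$ is empty and $\nu=1$, so the theorem holds. For $p=2$ and $D\equiv3\pmod4$, we have $S=s_0+2\mathbf Z_2$.

For $i\ge1$, (10) gives
$$p^i\Omega(s_0+p^i\sigma)=p^{-(m+v(2)-3i)}A(p^i\sigma)\,(\sigma^2-p^{-2i}\Delta'),\qquad A(h)=\frac{2p^{v(2)}D^2}{P(s_0+h)^2}.\tag{13}$$
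Here $A(p\sigma)$ is an integral power series, convergent on $\mathbf Z_p$ and congruent to a unit constant modulo $p$. All discs on which we use the phase below are admissible, since for $p=2$ they are cosets of $8\mathbf Z_2$ or of smaller subgroups.

If $2i<\nu$ and $3i\le m-2$, Lemma 9(i) with $e=0$ shows that the annulus $v(s-s_0)=i$ contributes zero. This applies for $1\le i<\ell$. Hence
$$\int_SF=\int_{s_0+p^\ell\mathbf Z_p}F.\tag{14}$$
Write $s=s_0+p^\ell\sigma$ and $\beta=p^{-2\ell}\Delta'$.

**Step 6: the case $\nu>0$ and $M\ge M_p$.** Here $\ell=\lceil\nu/2\rceil$.

If $\nu$ is odd, then (13) with $i=\ell$ is $p^{-K}$ times an integral series taking unit values, where $K=m+v(2)-3\ell+1\ge2+v(2)$. The integral vanishes by Lemma 9(i).

If $\nu$ is even, then $\beta$ is a unit. For odd $p$, Step 3 applies with $T=s_0+p^\ell\mathbf Z_p$ and $\lambda=\ell$, because $R\equiv A(0)((\sigma+\rho)^2-\beta)\pmod p$.

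For $p=2$ and $\nu$ even, the power of 2 in (13) is $2^{-(M+3)}$, with $M+3\geq9$. Lemma 9(i) removes all $\sigma$ with $v(\sigma^2-\beta)\le2$. Nothing remains unless $\beta\equiv1\pmod8$, that is, unless $\Delta$ is a square. In that case $T=s_0+2^\ell\mathbf Z_2^\times$ remains. Step 3 applies with $\lambda=\ell+1$, because
$$R(\rho)=A(2^\ell(\sigma+2\rho))\left(\frac{\sigma^2-\beta}4+\sigma\rho+\rho^2\right).$$
This completes the proof of (a).

**Step 7: the case $\nu>0$ and $M<M_p$.** Let $p=2$. Then (13) with $i=\ell$ is $2^{-K}$ times an integral series, with $K\le8$. Indeed, if $\ell=q$ we may take $K=3$. Otherwise take $K=M+3$ for even $\nu$, and $K=M+5/2$ for odd $\nu$. So $F(s_0+2^\ell\sigma)$ depends only on $\sigma$ modulo $2^8$, and (14) completes (c).

Let $p$ be odd. The condition $M<2$ means $\nu\ge2q-1$ if $m\le3q$, and $\nu\ge2q$ if $m=3q+1$. So $\ell=q$, and both $p^{3q-m}$ and $p^{3q-m}\beta$ lie in $p^{-1}\mathbf Z_p$.

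Write $A(h)=\sum A_ih^i\in\mathbf Z_p[[h]]$. The term $A_i$ contributes
$$p^{3q-m+iq}A_i\left(\frac{\sigma^{i+3}}{i+3}-\frac{\beta\sigma^{i+1}}{i+1}\right)$$
to the phase. This is integral for $i\ge1$, since $v(i+1)$ and $v(i+3)$ are at most $i-1$. Thus $W(x)$ is a nonzero multiple of
$$\int_{\mathbf Z_p}\psi\big(p^{3q-m}A_0(\sigma^3/3-\beta\sigma)\big)\,d\sigma.$$

- If $m=3q-1$, the integrand is 1.
- If $m=3q$, the integrand is $\psi(-A_0\beta\sigma)$ for $p\ge5$, and $\psi(A_0(1/3-\beta)\sigma)$ for $p=3$. These give the stated conditions.
- If $m=3q+1$ and $p=3$, the integral is $(1+\zeta+\zeta^{-1})/3$ for a primitive ninth root of unity $\zeta$. It is nonzero.
- If $m=3q+1$ and $p\ge5$, the integral is an average of $p$ roots of unity of order dividing $p$. It vanishes exactly when $\sigma^3-3\beta\sigma$ permutes $\mathbf F_p$. For $p\mid\beta$, this means $p\equiv2\pmod3$. For $p\nmid\beta$, the conic $\sigma_1^2+\sigma_1\sigma_2+\sigma_2^2=3\beta$ has at least $p-1\geq4$ affine points, at most two of them on the diagonal. So the polynomial is not injective.

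This proves (b). ∎

## 6. Global consequences

**Proof of Theorem 1.** By Theorem 2, $e_f(\mathfrak a)=1$ exactly when $W_p(x_p(1))\neq0$ for all critical $p$. The function $W_p$ is invariant under $1+p^m\mathbf Z_p$. As the cusp varies, $x_p(1)$ runs through all invertible classes modulo $p^m$. So we must decide when $W_p$ has no zero on $\mathbf Z_p^\times$.

For $m=1$ it has none, by Theorem 4. Let $m\ge2$.

- If $p=2$, it vanishes on all units by Lemma 7.
- If $p\ge5$, there are $\frac12\big(p-\big(\frac{-D}p\big)\big)\ge2$ elements $t\in\mathbf F_p$ for which $D+t^2$ is a non-residue. At least one is nonzero. Theorem 5(a) gives $W(x)=0$ for $x\equiv2t \pmod p$.
- If $p=3$ and $\pi$ is a principal series, then $\Delta\equiv2\pmod3$ for every unit $x$. So $W(x)=0$.
- If $p=3$ and $\pi$ is supercuspidal, then $D\equiv-1\pmod3$, and $\nu\ge1$ for every unit $x$. For $m=2$, Theorem 5(b) gives $W(x)\ne0$. For $m\ge3$, choose a unit $x$ with $\Delta\equiv-3\pmod9$. Then $W(x)=0$, by Theorem 5(b) if $m=3$ and by Theorem 5(a) if $m\ge4$.

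For the last assertion, a principal series $\chi\boxplus\chi^{-1}$ of conductor $3^4$ has a twist of smaller conductor. So $\pi_3$ is supercuspidal if $f$ is twist-minimal and $v_3(N)=4$. ∎

**Proof of Theorem 3.** (a) For $L=p^m$, the only critical prime is $p$. Write $x_p(r)=2rt$. The proportion of cusps in question can be computed by letting $t$ be Haar distributed in $\mathbf Z_p^\times$.

We claim that, outside a proportion $O(1/p)$ of the units $x$, we have $W(x)\neq0$ exactly when $\Delta$ is a nonzero square modulo $p$. At most two residue classes have $p\mid\Delta$. On a class where $\Delta$ is a non-residue, $W$ vanishes.

On a class where $\Delta$ is a nonzero residue, a branch of $x\mapsto y=\sqrt\Delta$ is an isometry onto a residue class, and $\varepsilon$ is constant. By (2),
$$\frac{\Theta(y+p^{m-1}h)}{\Theta(y)}=\psi\left(\frac hp\Big(\operatorname{Tr}\frac\delta{y-\delta}+2\Big)\right)=\psi\left(\frac hp\cdot\frac{2y^2}{y^2-D}\right)\qquad(h\in\mathbf Z_p).$$
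The last fraction is a unit. So $\Theta=-1$ on a proportion at most $1/p$ of the class, which proves the claim.

Hence, up to a proportion $O(i/p)$, the condition $e_f(\mathfrak a)=r_i$ says that $D+r_l^2t^2$ is a non-residue for $l<i$ and a residue for $l=i$. Since $r_i<p/2$, these polynomials in $t$ are squarefree and pairwise coprime modulo $p$. Expand the indicator of this pattern in Legendre symbols. By Weil's bound, each nonconstant term has sum at most $2i\sqrt p$ in absolute value over $\mathbf F_p$. The proportion is therefore $2^{-i}+O(ip^{-1/2})$.

(b) By the same count, $D+r^2t^2$ is a non-residue for all $r\le i$ for a proportion $2^{-i}+O(ip^{-1/2})$ of the $t$. At the corresponding cusps $e_f(\mathfrak a)>i$. For fixed $\epsilon>0$ and large $p$, this proportion is positive when $i\le(\frac12-\epsilon)\log_2p$.

(c) Given $r\ge1$, let $N_0$ be the product of its prime divisors. For all large $p$ there is a newform $f$ of weight 2 on $\Gamma_0(N_0p^4)$, because the dimension of the new subspace tends to infinity with the level [M]. Each prime divisor of $r$ divides the level exactly once, so $a_f(r)=\pm1$. Thus $r=r_i$ for some $i\le r$. For $p$ large in terms of $r$, part (a) gives a cusp of order exactly $r$.

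(d) Let $f$ be Brunault's form of level 625 with coefficients in $\mathbf Q(\sqrt5)$. Its component at 5 is supercuspidal [B]. Given $B\geq2$, let $\chi$ be a primitive quadratic character whose conductor is prime to 5 and divisible by every other prime up to $B$. Then $f\otimes\chi$ has trivial character and coefficients in $\mathbf Q(\sqrt5)$. Its component at 5 is again supercuspidal of conductor $5^4$.

For this component $D$ is a non-residue, so $W_5$ vanishes on $5\mathbf Z_5$ by Theorem 5(a). By the proof of Theorem 1, some cusp $\mathfrak a=a/25$ has $W_5(x_5(1))=0$. For $1<r\le B$, either $5\mid r$ or $a_{f\otimes\chi}(r)=0$. Theorem 2 now gives $e_{f\otimes\chi}(\mathfrak a)>B$. ∎

**Two earlier examples.** For a twist-minimal form of level 625, $D+t^2$ is a non-residue for exactly one pair $\pm t\in\mathbf F_5^\times$. So the extra vanishing found in [B] occurs for every such form.

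For a principal series of conductor 81 and $x=3u$ with $u$ a unit, $\Theta$ is a constant times $\chi(u)^2$. It takes three distinct values on $(\mathbf Z/9)^\times/\{\pm1\}$. So at least two of the cusps $1/9$, $2/9$, $4/9$ have order exactly 3. If the third does not, it has order 6 provided $a_f(2)\neq0$. This agrees with the orders $3,3,6$ that Brunault observed numerically at level 567, as reported in [CS].
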